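\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\trop}{\mathfrak{trop}}
\DeclareMathOperator{\val}{\mathsf{v}}
\DeclareMathOperator{\median}{median}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\y}{\mathsf y}
\newcommand{\ii}{\sqrt{-1}}

\title{A median formula for the SYZ mirror fibration of the conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yuan's theorem that the resolved conifold is SYZ mirror to the smoothed conifold in the family Floer sense, singular fibers included. The mirror fibration is written as the median of five numbers, and one counting argument describes all of its fibers. It is identified with the family Floer dual by means of three superpotentials, without computing any transition map.
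\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Strominger--Yau--Zaslow conjecture \cite{SYZ} explains mirror symmetry as a duality of torus fibrations over a common base. Yuan \cite{Ylocal} gave it a precise form that includes the singular fibers. In this form the dual of a Lagrangian fibration is a map from a Berkovich space over the Novikov field, and its smooth part is prescribed by family Floer theory \cite{Yfam}.

For the conifold, the pair of mirror spaces was known from Abouzaid--Auroux--Katzarkov \cite{AAK} and Chan--Pomerleano--Ueda \cite{CPU}. The duality of the two fibrations is the main theorem of \cite{Ycon}. This paper gives a simpler proof of that theorem.

\subsection{Main result}

Fix real numbers $c_1>c_2>0$. The A side is
\[
X=X'\setminus\{z=0\},\qquad
X'=\{(u_1,v_1,u_2,v_2,z)\in\C^5\mid u_iv_i=z+c_i,\ i=1,2\},
\]
with the K\"ahler form
\[
\omega=\frac{\ii}{2}\sum_{i=1,2}(du_i\wedge d\bar u_i+dv_i\wedge d\bar v_i)
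+\epsilon\,\frac{\ii}{2}\,\frac{dz\wedge d\bar z}{|z|^2},\qquad \epsilon\ge 0 .
\]
The form specified in \cite{CPU,Ycon} has $\epsilon=1$. The areas of disks through $\{z=0\}$ used in \cite{Ycon} require a form that extends to $X'$, as happens for $\epsilon=0$. We treat every $\epsilon\ge0$, which covers both readings.

The B side is defined over $\Lambda=\C((T^{\R}))$, with valuation $\val=-\log|\cdot|$. It is the threefold
\[
Y=\{(x_1,x_2,w,y_1,y_2)\in\mathbb A^2\times\mathbb P^1\times\Gm^2\mid x_1w=1+y_1,\ \ x_2=(1+y_2)w\},
\]
where the equations are homogenized in $w$. This is the complement of a divisor in the resolved conifold.

\begin{thm}[{\cite[Theorem 1.1]{Ycon}}]\label{main}
$Y$ is SYZ mirror to $X$.
\end{thm}

\begin{defn}[\cite{Ylocal,Ycon}]\label{def}
The variety $Y$ is \emph{SYZ mirror} to $X$ if there are a Lagrangian fibration $\pi:X\to B$ with graded fibers, an analytic space $\mathscr Y$ embedded in $Y^{\an}$ and of the same dimension, and a tropically continuous surjection $f:\mathscr Y\to B$, such that:
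\begin{enumerate}[(i)]
\item $\pi$ and $f$ have the same singular locus $\Delta$;
\item their restrictions $\pi_0$ and $f_0$ over $B_0=B\setminus\Delta$ define the same integral affine structure;
\item $f_0$ is isomorphic to the canonical dual affinoid torus fibration $\pi_0^\vee:X_0^\vee\to B_0$.
\end{enumerate}
\end{defn}

The non-archimedean terms are recalled in \S\ref{ss:NA}.

\subsection{Explicit mirror construction}\label{ss:explicit}

We use the same Lagrangian fibration as \cite{CPU,Ycon}:
\[
\pi:X\to B=\R^3,\qquad
\pi=\Big(\tfrac12(|u_1|^2-|v_1|^2),\ \tfrac12(|u_2|^2-|v_2|^2),\ \log|z|\Big).
\]
For $q=(q_1,q_2,q_3)\in\R^3$, put
\begin{equation}\label{psi}
\psi(q)=\epsilon q_3+\frac1{4\pi}\sum_{i=1,2}\int_{|z|\le e^{q_3}}\frac{d\mathrm{Area}(z)}{\sqrt{q_i^2+|z+c_i|^2}} .
\end{equation}
This function is continuous by dominated convergence, and it is strictly increasing in $q_3$. For fixed $q_1,q_2$ its range is $I=(0,\infty)$ if $\epsilon=0$, and $I=\R$ if $\epsilon>0$. Hence
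\[
\Psi:\R^3\to\R^2\times I,\qquad \Psi(q)=(q_1,q_2,\psi(q)),
\]
is a homeomorphism. We also need the following functions of $(q_1,q_2)$:
\[
h_i=\psi(q_1,q_2,\log c_i)\quad(i=1,2),\qquad
m_k=\sum_{k\le i\le 2}\min\{0,q_i\}\quad(k=1,2,3).
\]

Consider the three maps $(w_1,w_2,w_3)=(1/x_1,\ w,\ x_2)$ from $Y$ to $\mathbb P^1$. At a point of $Y^{\an}$, set $q_i=\val(y_i)$ and $s_k=\val(w_k)+m_k\in[-\infty,\infty]$. Define
\begin{equation}\label{f}
\boxed{\ t=\median\{s_1,s_2,s_3,h_1,h_2\},\qquad f=\Psi^{-1}(q_1,q_2,t)\ }
\end{equation}
where $f$ has the open domain $\mathscr Y=\{t\in I\}\subset Y^{\an}$. Since $s_1<\infty$ and $s_3>-\infty$, the median is always finite. Thus $\mathscr Y=Y^{\an}$ if $\epsilon>0$, while for $\epsilon=0$ the ordering \eqref{order} below gives $\mathscr Y=\{|x_2|<1\}$.

We show that $(\mathscr Y,f)$ satisfies Definition \ref{def}.
\begin{itemize}
\item In \S\ref{s:A}, one application of Stokes' theorem gives the action coordinates of $\pi$.
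\item In \S\ref{s:Floer}, we add the divisor $\{z=0\}$ to $X$ in three ways. This gives three superpotentials on $X_0^\vee$.
\item In \S\ref{s:B}, we find the fibers of $f$ by counting the entries on either side of the median.
\item In \S\ref{s:proof}, we see that the three superpotentials are the functions $x_2$, $x_2y_1$, $x_2y_2$. These determine the isomorphism in (iii).
\end{itemize}

\subsection{Relation to earlier work}

The proof in \cite{Ycon} adapts the focus-focus model of Kontsevich and Soibelman \cite[\S8]{KS}. It obtains the affine structure from the monodromy of seven disk classes. It then maps $Y^{\an}$ to $\R^5$, determines the image and the smooth locus in twelve cases, and compares the result with an embedding of $B$ through nine further identities. Formula \eqref{f} describes the same fibration (Remark \ref{same}) and makes these steps unnecessary.

The use of medians and other order statistics of valuations and wall areas is due to Yuan \cite{Ycon,YAn}. In those papers each statistic involves one of the $s_k$, or its analogue, and supplies one coordinate of an auxiliary Euclidean space. Our observation is that the $s_k$ are ordered, so that all of them can enter a single median. Medians with additional fixed entries are familiar in voting theory from Moulin's work \cite{Mou}.

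Disk counts serve as mirror coordinates in \cite{Aur,CLL,AAK}, and our count of Maslov-2 disks follows \cite[\S2]{CPU}. The idea of changing the ambient manifold while keeping the gluing maps comes from \cite{Ydisk,Ylocal}. In those papers and in \cite{Ycon}, a separate torus-symmetry argument about Maslov-0 counts shows that the coordinates $y_i$ survive wall-crossing. We obtain this from the two additional superpotentials. Our only input from family Floer theory is the general construction of $\pi_0^\vee$, which is needed to state (iii). No result of \cite{Ycon} is used.

\section{The Lagrangian fibration: A side}\label{s:A}

\subsection{Fibers and singular locus}\label{ss:fibers}

The torus $T^2$ acts by $(u_i,v_i)\mapsto(e^{\ii\theta_i}u_i,\,e^{-\ii\theta_i}v_i)$, with generators $\xi_1,\xi_2$ and moment map $(\pi_1,\pi_2)$. On $L_q=\pi^{-1}(q)$ we have
\begin{equation}\label{moduli}
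|u_i|^2=R_i+q_i,\qquad |v_i|^2=R_i-q_i,\qquad\text{where } R_i=\sqrt{q_i^2+|z+c_i|^2}.
\end{equation}
So $\pi$ is proper and surjective, and $L_q$ has one orbit above each point of the circle $|z|=e^{q_3}$. At points with $u_i=v_i=0$ we have $d\pi_i=0$. Everywhere else the action is free and $\pi$ is a submersion. The singular locus is therefore
\[
\Delta=\Delta_1\cup\Delta_2,\qquad \Delta_i=\{q_i=0,\ q_3=\log c_i\},
\]
and the fibers over $B_0$ are tori.

Frame such a fiber by $(\eta,\xi_1,\xi_2)$, where $\eta$ is any tangent field with $d\arg z(\eta)=1$. The moment map is constant on $L_q$, so each $\xi_i$ is $\omega$-orthogonal to $TL_q$. Hence $L_q$ is Lagrangian. The form
\[
\Omega=d\log z\wedge d\log u_1\wedge d\log u_2
\]
extends to a holomorphic volume form on $X$, with a simple pole along $\{z=0\}\subset X'$. Its value on the frame is the constant $-\ii$, so the fibers are special Lagrangian and in particular graded. We give them the spin structure defined by this frame.

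\subsection{Action coordinates}

Normalize $d^c$ by $d^c\log|z|=d\arg z$. Then $\omega=d\lambda$ and $\lambda=d^c\rho$, where
\begin{align*}
\rho&=\tfrac14\textstyle\sum_i(|u_i|^2+|v_i|^2)+\tfrac\epsilon2(\log|z|)^2,\\
\lambda&=\tfrac12\textstyle\sum_i\big(|u_i|^2\,d\arg u_i+|v_i|^2\,d\arg v_i\big)+\epsilon\log|z|\,d\arg z .
\end{align*}
The \emph{action} of $\alpha\in H_1(L_q;\Z)$ is $A(\alpha)=\frac1{2\pi}\int_\alpha\lambda$. The actions of a continuously varying basis form a chart of the integral affine structure of $\pi_0$. The class $\sigma_i$ of the $i$-th circle orbit has $A(\sigma_i)=q_i$.

The two planes $q_3=\log c_i$ cut $\R^3$ into the \emph{chambers}
\[
B_1=\{q_3>\log c_1\},\quad B_2=\{\log c_2<q_3<\log c_1\},\quad B_3=\{q_3<\log c_2\}.
\]
On $B_k$, the inequality $c_i<e^{q_3}$ holds exactly when $i\ge k$.

Call the $q_3$-direction vertical, and let $U_k$ be the union of all vertical segments in $B_0$ that meet $B_k$. Thus $q\in U_k$ if and only if $q_i\ne0$ for every plane $q_3=\log c_i$ met on the vertical path from $q$ to $B_k$. The sets $U_k$ are open and contractible, and they cover $B_0$.

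For $q\in B_k$, the arguments of $u_1,u_2,z$ are angle coordinates on $L_q$. The dual basis of $H_1(L_q;\Z)$ is $(\sigma_1,\sigma_2,\gamma_k)$, where $\gamma_k$ is the loop $\{u_1,u_2>0\}$. Extend $\gamma_k$ over $U_k$ by parallel transport.

\begin{lem}\label{action}
On $U_k$ we have $A(\gamma_k)=\psi-m_k$. Hence $\chi_k=(q_1,q_2,\psi-m_k)$ is an integral affine chart on $U_k$.
\end{lem}

\begin{proof}
By continuity we may assume $q_1q_2\neq0$. For each $i$, one of $u_i,v_i$ then has the larger modulus throughout $L_q$. Let $\delta$ be the loop on which these two larger coordinates are real and positive, oriented by $\arg z$. By \eqref{moduli},
\[
A(\delta)=\epsilon q_3+\frac1{4\pi}\sum_i\oint_{|z|=e^{q_3}}(R_i-|q_i|)\,d\arg(z+c_i).
\]
Each integrand is a smooth $1$-form on $\C$ with differential $d\mathrm{Area}/R_i$. So $A(\delta)=\psi(q)$ by Stokes' theorem.

For $q\in B_k$, the winding number of $u_i$ along $\delta$ is $1$ if $q_i<0$ and $i\ge k$, and is $0$ otherwise. Thus
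\[
\delta=\gamma_k+\sum_{i\ge k,\ q_i<0}\sigma_i .
\]
The loop $\delta$ depends continuously on $q_3$, so this relation persists for $q\in U_k$. Taking actions gives $\psi=A(\gamma_k)+m_k$.
\end{proof}

\section{The family Floer dual}\label{s:Floer}

\subsection{Non-archimedean terms}\label{ss:NA}

Let $\trop:(\Gm^3)^{\an}\to\R^3$ be the coordinatewise valuation, and let $f:\mathscr Y\to B$ be proper and continuous. A point of $B$ is \emph{smooth} if $f$ is isomorphic, over some neighborhood of it, to $\trop^{-1}(V)\to V$ for an open set $V\subset\R^3$. Other points are \emph{singular}. Over the smooth locus, $f$ is called an \emph{affinoid torus fibration}, and the sets $V$ form an integral affine atlas \cite[\S4.1]{KS}.

As in \cite{Ycon}, we call $f$ \emph{tropically continuous} if it is locally of the form $\varphi(\val(f_1),\dots,\val(f_n))$. Here the $f_j$ are nonzero rational functions, and $\varphi$ is continuous on an open subset of $[-\infty,\infty]^n$.

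\subsection{The general construction}

Let $M$ be a Stein manifold whose K\"ahler form has an exhausting potential and is convex at infinity. Let $\pi_0:M_0\to B_0$ be a smooth Lagrangian torus fibration on an open subset of $M$. Define actions using a primitive of the symplectic form on $M_0$, and write $E(\beta)$ for the area of a disk class $\beta$ divided by $2\pi$. Assume that the fibers bound no holomorphic disks of negative Maslov index and are preserved by an anti-symplectic involution.

\begin{thm}[Yuan {\cite{Yfam}}; see also {\cite{Ydisk}} and {\cite[\S4]{Ylocal}}]\label{floer}
Take any sufficiently fine, locally finite cover of $B_0$ by interiors $P$ of rational polyhedra, and mark a point $p$ in each $P$. The canonical dual fibration $\pi_0^\vee:X_0^\vee\to B_0$ is glued from one chart over each $P$, with the following properties.
\begin{enumerate}[(a)]
\item The chart over $P$ carries invertible functions $\y^\alpha$, for $\alpha\in H_1(L_p;\Z)$, with $\y^{\alpha+\alpha'}=\y^\alpha\y^{\alpha'}$ and $\val(\y^\alpha)=A(\alpha)\circ\pi_0^\vee$. The functions of a basis identify this chart with $\trop^{-1}(\chi(P))$, where $\chi$ is the action chart of that basis.
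\item The local superpotentials
\[
\sum_{\beta\text{ of Maslov index }2}\mathsf n_\beta\,T^{E(\beta)-A(\partial\beta)}\,\y^{\partial\beta}
\]
agree on overlaps. If $L_p$ bounds no nonconstant Maslov-0 disk and its Maslov-2 disks are regular, then $\mathsf n_\beta$ is the signed number of disks of class $\beta$ through a generic point of $L_p$.
\item The gluing maps are determined by the Maslov-0 disks. In particular, they are the same for two ambient manifolds that share an open K\"ahler submanifold containing the fibers and all their Maslov-0 disks.
\end{enumerate}
\end{thm}

In the notation of \cite{Yfam}, our $\y^\alpha$ is the monomial $Y^\alpha$ multiplied by $T^{A(\alpha)}$, with the action evaluated at $p$. The theorem applies to $M=X$: the potential $\rho-\log|z|$ is exhausting, all disks have Maslov index $0$, and complex conjugation preserves each fiber. We write $\y_i=\y^{\sigma_i}$.

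\subsection{Three superpotentials}

For $\ell\in\Z^2$, consider the open embedding
\[
\iota_\ell:X\to X',\qquad (u_i,v_i,z)\mapsto(u_i',v_i',z)=(z^{-\ell_i}u_i,\ z^{\ell_i}v_i,\ z).
\]
It has image $X$, preserves $\Omega$, and commutes with $T^2$ and with complex conjugation. We first count disks in $X'$, and then supply a K\"ahler form suited to $\iota_\ell$.

\begin{lem}\label{disks}
Let $q\in B_0$, and consider holomorphic disks in $X'$ with boundary on $\iota_\ell(L_q)$.
\begin{enumerate}[(1)]
\item The Maslov index of a disk is twice the number of zeros of $z$. On a Maslov-0 disk, $z$ is constant.
\item If $q\in B_k$, then all Maslov-0 disks are constant, all Maslov-2 disks are regular, and
\begin{equation}\label{W}
\sum_\beta\mathsf n_\beta\,\y^{\partial\beta}
=W_k^\ell:=\y_1^{\ell_1}\y_2^{\ell_2}\,\y^{\gamma_k}\prod_{i\ge k}(1+\y_i).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
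(1) The form $\Omega$ has constant phase on the torus and a simple pole along $\{z=0\}$. This gives the index formula \cite[Lemma 3.1]{Aur}. A holomorphic function on a disk with no zeros and constant boundary modulus is constant, which gives the second claim.

(2) On a Maslov-0 disk, $u_i'v_i'=z+c_i$ is now a nonzero constant. By \eqref{moduli} and the same principle, $u_i'$ and $v_i'$ are constant.

A Maslov-2 disk is a section of $z$ over $D=\{|z|\le e^{q_3}\}$. The function $u_i'v_i'=z+c_i$ has one simple zero in $D$ if $i\ge k$, and none otherwise. Let $S\subset\{i\mid i\ge k\}$ be the set of $i$ for which $u_i'$ has a zero. Put $\zeta_i=v_i'$ for $i\in S$ and $\zeta_i=u_i'$ for $i\notin S$. The disks with a given $S$ are exactly the sections lying in
\[
\{\zeta_1\zeta_2\ne0\}\cong\C_z\times(\C^*)^2_{\zeta_1,\zeta_2}.
\]

By \eqref{moduli}, the torus is given by prescribing $\log|\zeta_i|$ as a real-analytic function of $z\in\partial D$. Write this function as $\operatorname{Re}\phi_i$, with $\phi_i$ holomorphic near $D$. In the coordinates $(z,\zeta_1e^{-\phi_1},\zeta_2e^{-\phi_2})$ the torus is the product $\partial D\times S^1\times S^1$, with its standard spin structure. The sections are therefore the disks $D\times\{\mathrm{pt}\}$. They are regular, exactly one passes through each point of the torus, and it counts as $+1$ \cite{CO}.

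Along the boundary, $u_i=z^{\ell_i}u_i'$ winds $\ell_i+1$ times if $i\in S$, and $\ell_i$ times otherwise. So $\partial\beta=\gamma_k+\sum_i\ell_i\sigma_i+\sum_{i\in S}\sigma_i$. Summing over $S$ gives \eqref{W}.
\end{proof}

\begin{lem}\label{fill}
Let $K\subset X$ be compact, and let $\varrho$ be a smooth, conjugation-invariant, strictly plurisubharmonic function on $X$. Then $X'$ has an exhausting function $\rho'$ with the same three properties such that, for some constant $N$,
\[
d^c\rho'=d^c\varrho+N\,d\arg z\quad\text{near }K .
\]
The form $dd^c\rho'$ can be taken to be a multiple of the Euclidean form outside a compact set.
\end{lem}

\begin{proof}
Put $\nu=\sum_i(|u_i|^2+|v_i|^2)$. Choose $C,r>0$ with $\nu<C$ and $|z|>2r$ on $K$, and let $G=\{\nu\le C+1,\ |z|\ge r\}$. For large $N$, the function $\varrho_1=\varrho+N\log(|z|/2r)$ exceeds $C+1$ on $K$ and is less than $-1$ on $G\cap\{|z|=r\}$.

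Choose a smooth convex function $\kappa$, equal to the identity on $(-\infty,C]$ and affine near $+\infty$, with $\kappa(C+1)>1+\max_G\varrho_1$. Then $\varrho_2=\kappa\circ\nu$ is a strictly plurisubharmonic exhaustion of $X'$. We have $\varrho_1>\varrho_2+1$ on $K$ and $\varrho_2>\varrho_1+1$ on $\partial G$. Let $\rho'$ be the regularized maximum \cite[I.5.18]{Dem} of $\varrho_1$ and $\varrho_2$ on $G$, and let it be $\varrho_2$ elsewhere.
\end{proof}

\begin{prop}\label{three}
The charts of $X_0^\vee$ can be chosen so that each $P$ satisfies $p\in B_k$ and $P\subset U_k$ for some $k$, and so that for each $\ell\in\{(0,0),(1,0),(0,1)\}$ the functions $W_k^\ell$ on these charts agree on overlaps.
\end{prop}

\begin{proof}
Let $Q$ be an open coordinate box with compact closure in $B_0$. Choose $C$ so that $\pi^{-1}(\overline Q)$ lies in the interior of
\[
K=\{|u_i|,\ |v_i|,\ |z|,\ |z|^{-1}\le C\}\subset X .
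\]
By the maximum principle, every disk in $X$ bounded by a fiber over $Q$ lies in the interior of $K$. By Lemma \ref{disks}(1), their images under $\iota_\ell$ are all the Maslov-0 disks in $X'$ bounded by the corresponding tori.

Apply Lemma \ref{fill} to $\iota_\ell(K)$ and $\rho\circ\iota_\ell^{-1}$. We obtain a K\"ahler form $dd^c\rho'$ on $X'$ with $\iota_\ell^*d^c\rho'=\lambda+N\,d\arg z$ near $K$. Theorem \ref{floer} applies to the fibers over $Q$ in this ambient manifold, and by part (c) it yields the gluing maps of $X_0^\vee$.

Stokes' theorem gives $E(\beta)=A(\partial\beta)+N$ for every Maslov-2 class $\beta$. So by Lemma \ref{disks}(2), the superpotential of a chart marked in $B_k$ is $T^NW_k^\ell$. The constant $N$ does not depend on the chart. By part (b), the functions $W_k^\ell$ agree on overlaps over $Q$.

Now take a locally finite cover of $B_0$ by such boxes. Choose the $P$ fine enough for $X$ and for the three ambient manifolds attached to each box, and so that any two that meet lie in a common box. Mark each $P$ at a point $p$ of some chamber $B_k$. A box in $B_0$ that meets $B_k$ lies in $U_k$, so $P\subset U_k$.
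\end{proof}

\section{The median fibration: B side}\label{s:B}

\subsection{Torus charts}

On $\mathcal T_k=\{w_k\ne0,\infty\}$, the equations of $Y$ can be solved uniquely for the remaining coordinates. This gives
\begin{equation}\label{torus}
(y_1,y_2,w_k):\mathcal T_k\xrightarrow{\ \cong\ }\Gm^3,\qquad
x_2=w_k\prod_{i\ge k}(1+y_i)\quad\text{on }\mathcal T_k .
\end{equation}

The equations also say that $w_{i+1}=(1+y_i)w_i$ in $\mathbb P^1$, unless $w_i=\infty$ and $y_i=-1$. In that exceptional case $s_i=-\infty$ and $q_i=0$. Moreover $\val(1+y_i)\ge\min\{0,q_i\}$, with equality when $q_i\ne0$. Hence, at every point of $Y^{\an}$,
\begin{equation}\label{order}
s_1\le s_2\le s_3,\qquad\text{and}\qquad s_i=s_{i+1}\ \text{ if } q_i\ne0 .
\end{equation}

\subsection{The fibers of $f$}

For $q\in\R^3$, let $B_a$ and $B_b$ be the chambers immediately above and below $q$. That is,
\[
a=1+\#\{i\mid \log c_i>q_3\},\qquad b=1+\#\{i\mid\log c_i\ge q_3\}.
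\]

\begin{lem}\label{fiber}
For every $q\in\R^3$,
\[
f^{-1}(q)=\{\val(y_1)=q_1,\ \ \val(y_2)=q_2,\ \ s_a\le\psi(q)\le s_b\}.
\]
\end{lem}

\begin{proof}
Fix $\val(y_i)=q_i$ and put $\tau=\psi(q)$. We have $t\ge\tau$ if and only if at least three of the five entries are $\ge\tau$. Since $\psi$ increases strictly in $q_3$, exactly $b-1$ of the $h_i$ are $\ge\tau$. So the condition is that at least $4-b$ of the $s_j$ are $\ge\tau$. By \eqref{order}, this means $s_b\ge\tau$. In the same way, exactly $3-a$ of the $h_i$ are $\le\tau$, so $t\le\tau$ if and only if $s_a\le\tau$.
\end{proof}

\begin{prop}\label{Bside}
\leavevmode
\begin{enumerate}[(1)]
\item The coordinates $(y_1,y_2,w_k)$ identify $f^{-1}(U_k)$ with $\trop^{-1}(\chi_k(U_k))$, and under this identification $\chi_k\circ f=\trop$.
\item The map $f:\mathscr Y\to\R^3$ is tropically continuous, proper and surjective.
\item The singular locus of $f$ is $\Delta$.
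\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $q\in U_k$. By the definition of $U_k$, we have $q_i\neq0$ for each plane $q_3=\log c_i$ that separates $B_k$ from $B_a$ or from $B_b$. So \eqref{order} gives $s_a=s_b=s_k$ wherever $\val(y_1)=q_1$ and $\val(y_2)=q_2$. Lemma \ref{fiber} becomes
\[
f^{-1}(q)=\{(\val(y_1),\val(y_2),\val(w_k))=\chi_k(q)\}.
\]
This is the fiber of $\trop$ over $\chi_k(q)$ in $\mathcal T_k^{\an}$. The two spaces in (1) are thus the same open subset of $Y^{\an}$.

(2) The median is continuous on $[-\infty,\infty]^5$. So \eqref{f} expresses $f$ as a continuous function of the valuations of $y_1,y_2,w_1,w_2,w_3$, on the open set where $q_1,q_2$ are finite and $t\in I$. This is tropical continuity.

The preimage of a compact set is closed in $Y^{\an}$, and $|y_i|^{\pm1}$ and $t$ are bounded on it. Lemma \ref{fiber} gives $s_1\le t\le s_3$, which bounds $|x_1|$ and $|x_2|$ as well. Since $(\mathbb P^1)^{\an}$ is compact, the preimage is compact. The image of $f$ is therefore closed, and it contains the dense set $B_0$ by (1).

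(3) The points of $B_0$ are smooth by (1). Suppose that a point of $\Delta_i$ is smooth. Then a small cube $V$ centered there has an integral affine chart compatible with the $\chi_k$. For $k=i$ and $k=i+1$, the set $V\cap U_k$ is $V$ minus a half-plane, so it is connected and dense in $V$. The function $\psi-m_k$ is affine on this set and continuous on $V$, hence affine on $V$. The difference $m_i-m_{i+1}=\min\{0,q_i\}$ is then affine on $V$. But it vanishes on a nonempty open subset of $V$ and not on all of $V$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{ss:fibers}, $\pi$ is a Lagrangian fibration with graded fibers and singular locus $\Delta$. By Proposition \ref{Bside}, $f$ is a tropically continuous surjection from an open subset of $Y^{\an}$, with the same singular locus. This gives (i). The $\chi_k$ form an integral affine atlas for $\pi_0$ by Lemma \ref{action}, and for $f_0$ by Proposition \ref{Bside}(1). This gives (ii).

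For (iii), take the charts of Proposition \ref{three}, and let $P\subset U_k$ be marked in $B_k$. By Theorem \ref{floer}(a) and Proposition \ref{Bside}(1), both $(\pi_0^\vee)^{-1}(P)$ and $f^{-1}(P)$ are identified with $\trop^{-1}(\chi_k(P))$. So there is an isomorphism over $P$,
\[
g_P:(\pi_0^\vee)^{-1}(P)\xrightarrow{\ \cong\ } f^{-1}(P),\qquad
g_P^*(y_1,y_2,w_k)=(\y_1,\y_2,\y^{\gamma_k}).
\]
Comparing \eqref{W} with \eqref{torus}, we find
\[
g_P^*\big(x_2\,y_1^{\ell_1}y_2^{\ell_2}\big)=W_k^\ell .
\]

By Proposition \ref{three}, two maps $g_P$ and $g_{P'}$ therefore pull back $x_2$, $x_2y_1$, $x_2y_2$ to the same functions on their common domain. These three functions are coordinates on $\mathcal T_3=\{x_2\ne0\}$. So $g_P=g_{P'}$ away from the zeros of $W_k^{(0,0)}$. This is a nonzero Laurent polynomial, and its zero set is nowhere dense. The common domain is reduced and $Y$ is separated, so $g_P=g_{P'}$ on the whole common domain.

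The $g_P$ thus glue to a map $g:X_0^\vee\to f^{-1}(B_0)$ with $f\circ g=\pi_0^\vee$. It is an isomorphism over every $P$, and hence an isomorphism.
\end{proof}

\begin{rmk}\label{same}
For $\epsilon=0$, the map $f$ is the one constructed in \cite{Ycon}. By \eqref{order}, the three nontrivial components of the map $F:Y^{\an}\to\R^5$ of that paper equal
\[
m_1-\max\{t,h_1\},\qquad \min\{t,h_2\},\qquad \median\{t,h_1,h_2\}.
\]
So $F=j\circ f$ on $\mathscr Y$, where $j:B\to\R^5$ is the embedding used there.
\end{rmk}

\begin{rmk}
The complement of $\mathcal T_1\cup\mathcal T_2\cup\mathcal T_3$ in $Y$ consists of the two curves
\[
C_1=\{x_1=x_2=0,\ w=0,\ y_1=-1\},\qquad C_2=\{x_1=x_2=0,\ w=\infty,\ y_2=-1\}.
\]
On them, $(s_1,s_2,s_3)$ equals $(-\infty,\infty,\infty)$ and $(-\infty,-\infty,\infty)$ respectively. So $t=h_i$ and $q_i=0$ on $C_i$, and $f(C_i^{\an})=\Delta_i$. This recovers the relation between missing points and singular fibers that was suggested in \cite[\S2]{CPU} and proved in \cite{Ycon}.
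\end{rmk}

\end{document}
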